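\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lag}{\mathcal{L}ag}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\RHom}{\operatorname{RHom}}

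\begin{document}

\title{The persistence dimension of the space of Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The closed exact Lagrangians in the unit cotangent bundle of a closed $n$-manifold can all be approximated, to any given precision, by iterated cones over one finite family of objects. We show that, in Tamarkin's category, the optimal number of cone attachments is exactly $n$. With fewer attachments the error is bounded below by a constant that does not depend on the family. This already happens along one orbit of an autonomous Hamiltonian flow supported in a small ball.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The dimension of a triangulated category, in the sense of Rouquier \cite{Ro}, is the least number of cone attachments that suffices to produce every object, up to retracts, from sums of copies of a single generator. Orlov \cite{Or} conjectured that for the derived category of a smooth variety it equals the dimension of the variety. The symplectic analogue is false. For instance, the wrapped Fukaya category of $T^*S^n$, $n\ge2$, consists of modules over a graded polynomial ring in one variable and has dimension one (see \cite{BC} for this circle of questions). Closed exact Lagrangians see even less, since in a cotangent bundle they are all isomorphic to the zero section.

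Triangulated persistence categories (TPC's), introduced by Biran, Cornea and Zhang \cite{BCZ}, retain the action filtration that these statements forget. The objects of a TPC form a pseudo-metric space, so it makes sense to build an object by cones up to an error $\epsilon$. Let $D\subset T^*N$ be the unit disk bundle of a closed Riemannian manifold, and let $\Lag(D)$ be the set of closed connected exact Lagrangians in $D$. Ambrosioni--Biran--Cornea \cite{ABC} and Guillermou--Viterbo--Zhang \cite{GVZ} proved that $\Lag(D)$ is \emph{approximable}: for every $\epsilon>0$, one finite family of objects generates all of it up to $\epsilon$. Both papers propose measuring the complexity of $\Lag(D)$ by the number of cones that this takes. The question addressed here is the following.

\medskip
\emph{How many cone attachments are needed to approximate all Lagrangians, if the finite family may be chosen freely and may depend on the precision?}
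\medskip

We work in Tamarkin's category \cite{Ta}, one of the basic TPC's of \cite{BCZ}, where a Lagrangian $L$ is represented by a sheaf $F_L$. A \emph{layer} over a family $\G$ is a finite sum of objects of $\G$ tensored with barcodes. An object has \emph{length} at most $m$ if it is an iterated extension of $m$ layers, and so is built with $m-1$ cone attachments. The generators may be arbitrary \emph{tame} objects. This class contains the cotangent fibers, wrapped or not, and all the $F_L$, and it is closed under cones, retracts and metric limits. Precise definitions are in \S\ref{s:dim} and \S\ref{s:tam}.

\begin{mainthm}\label{main}
Let $N$ be a closed connected Riemannian manifold of dimension $n\geq 1$, and fix any coefficient field.
\begin{itemize}
\item[(i)] For every $\epsilon>0$ there is a finite family $\G$ of tame objects such that every $F_L$, $L\in\Lag(D)$, is an $\epsilon$-retract of an object of length at most $n+1$ over $\G$.
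\item[(ii)] Let $U\subset D$ be an open set meeting the zero section $0_N$. There are an autonomous Hamiltonian flow $\phi^w$ supported in $U$ and a constant $\epsilon_0>0$ with the following property. For every finite family $\G$ of tame objects and all sufficiently large $w$, the sheaf $F_{\phi^w(0_N)}$ is not an $\epsilon_0$-retract of any object of length at most $n$ over $\G$.
\end{itemize}
In particular, the persistence dimension of $\Lag(D)$ equals $\dim N$.
\end{mainthm}

Thus the analogue of Orlov's prediction becomes true for every cotangent bundle once persistence is taken into account.

Point (i) is essentially contained in \cite{GVZ}, and we include a proof adapted to our conventions. The new statement is (ii). Two kinds of lower bounds were available before. First, the interleaving Rouquier dimension defined in \cite[Appendix A]{GVZ} is compared there with the Rouquier dimension of the limit category. Such a comparison cannot give $n$ for spheres of dimension $n\geq2$, and it says nothing about $\Lag(D)$. Second, $\Lag(D)$ is not totally bounded. This is implicit in \cite{AHV} for $n=1$, and is proved in \cite{ABC} for hyperbolic $N$ and in \cite{GVZ} in general. It follows from (ii) by considering objects of length one.

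The difficulty in (ii) is that $\G$ is arbitrary. It can contain any prescribed finite set of Lagrangians, as well as an arbitrarily fine net of fibers. The flow $\phi^w$ is a twist that winds the zero section many times around a small Lagrangian torus whose periods are rationally independent. We probe objects with a small sheaf that rotates around this torus. This turns every object into a periodic sheaf on $\R^n\times\R$. The twisted Lagrangian produces a flat sheet of irrational slope over a very large cube. On the other hand, a normal form argument in the style of Barannikov \cite{Ba} and Usher--Zhang \cite{UZ} shows that a fixed periodic sheaf, seen at an irrational slope, splits into pieces of bounded diameter. A large $n$-dimensional sheet cannot be assembled from $n$ layers of such pieces, by a version of the ghost lemma \cite{Ro}. The use of quantized rotations goes back to \cite{Ta} and \cite{Ch}.

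The result is limited to cotangent bundles and to the sheaf model. We do not prove the corresponding statement for the persistence Fukaya category of a general symplectic manifold.

The algebraic notions are set up in \S\ref{s:dim}. In \S\ref{s:tam} we recall the necessary sheaf theory and prove (i). Periodic sheaves are studied in \S\ref{s:per}, and (ii) is proved in \S\ref{s:twist}.

\section{Dimension in a triangulated persistence category}\label{s:dim}

Let $\C$ be a TPC. All morphisms and exact triangles below belong to its $0$-level $\C_0$. To match the usage in sheaf theory, we write $T_r$ for the shift functor $\Sigma^{-r}$ of \cite{BCZ}, $\tau_r:X\to T_rX$ for the natural map $\eta_r$ (where $r\ge0$), and $[1]$ for the translation functor.

\subsection{Basic definitions}

\begin{dfn}
Let $\G$ be a family of objects of $\C$.
\begin{itemize}
\item[(i)] A \emph{$\G$-layer} is a finite direct sum of objects of the form $T_aG[j]$ or $T_a\mathrm{Cone}(\tau_r:G\to T_rG)[j]$, with $G\in\G$, $a\in\R$, $r\geq0$, $j\in\Z$.
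\item[(ii)] An object $Y$ has \emph{length at most $m$ over $\G$} if there are exact triangles $Y_{j-1}\to Y_j\to Z_j\to Y_{j-1}[1]$, $1\le j\le m$, with $Y_0=0$, $Y_m=Y$, and each $Z_j$ a $\G$-layer.
\item[(iii)] An object $X$ is an \emph{$\epsilon$-retract} of $Y$ if $\tau_\epsilon:X\to T_\epsilon X$ factors through $Y$.
\end{itemize}
\end{dfn}

\begin{dfn}
The \emph{persistence dimension} $\pdim\X$ of a family $\X$ of objects of $\C$ is the least $d$ with the following property: for every $\epsilon>0$ there is a finite family $\G$ in $\C$ such that each $X\in\X$ is an $\epsilon$-retract of an object of length at most $d+1$ over $\G$.
\end{dfn}

\begin{rem}\label{r:def}
(a) This is a variant, for families of objects, of the interleaving Rouquier dimension of \cite{GVZ}. If $X$ and $Y$ are $\epsilon$-interleaved, then $X$ is a $2\epsilon$-retract of $T_\epsilon Y$. Our lower bound therefore also holds if approximation is measured by the interleaving distance, or if the cones of the maps $\tau_r$ are excluded from the layers.

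(b) By the octahedral axiom, it does not matter from which end an iterated extension is built. Hence exact functors compatible with $T$ and $\tau$, covariant or contravariant, preserve bounds on length. They also preserve $\epsilon$-retracts, up to a shift of $Y$.
\end{rem}

\subsection{Two lemmas}

\begin{lem}\label{l:ext}
Let $X'\xrightarrow{a}X\xrightarrow{b}X''\xrightarrow{h}X'[1]$ be exact. Assume that $X'$ is an $\epsilon'$-retract of $Y'$ and that $X''$ is an $\epsilon''$-retract of $Y''$. Then $X$ is a $2(\epsilon'+\epsilon'')$-retract of an extension of a shift of $Y''$ by a shift of $Y'$.
\end{lem}

\begin{proof}
After shifting $Y''$ we have factorizations
\[
X'\xrightarrow{i'}Y'\xrightarrow{r'}T_{\epsilon'}X',\qquad T_{-\epsilon''}X''\xrightarrow{i''}Y''\xrightarrow{r''}X''
\]
of $\tau_{\epsilon'}$ and $\tau_{\epsilon''}$. Let $Y$ be the extension defined by $i'[1]\,h\,r'':Y''\to Y'[1]$. The pairs $(i'\tau_{\epsilon''},i'')$ and $(r',\tau_{\epsilon'}r'')$ extend to morphisms of triangles, and so give maps $T_{-\epsilon''}X\to Y\to T_{\epsilon'}X$. Write their composite as $\tau+\nu$, where $\tau=\tau_{\epsilon'+\epsilon''}$. Omitting shifts, we have $\nu a=0$ and $b\nu=0$, so $\nu^2=0$. Since $\tau$ is natural, $\tau^2=(\tau+\nu)(\tau-\nu)$, and this factors through a shift of $Y$.
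\end{proof}

The second lemma is the usual ghost lemma with the errors recorded.

\begin{lem}\label{l:ghost}
Let $A_0,\dots,A_m$ be covariant cohomological functors on $\C_0$, and let $\partial_j:A_{j-1}\to A_j$ be natural transformations. Assume that $A_j(\tau_\delta)\partial_j$ vanishes on every $\G$-layer, for all $j$. If $X$ is an $\epsilon$-retract of an object of length at most $m$ over $\G$, then $A_m(\tau_{\epsilon+m\delta})\,\partial_m\cdots\partial_1$ vanishes on $A_0(X)$.
\end{lem}

\begin{proof}
By naturality we may assume $X=Y_m$ and $\epsilon=0$. For $x\in A_0(Y_m)$, the element $A_1(\tau_\delta)\partial_1x$ maps to zero in $A_1(T_\delta Z_m)$. Thus it comes from $A_1(T_\delta Y_{m-1})$, and we conclude by induction on $m$.
\end{proof}

\section{Tamarkin's category}\label{s:tam}

\subsection{Background}\label{ss:back}

Fix a field $\kk$. A \emph{sheaf} is an object of the derived $\infty$-category of sheaves of $\kk$-vector spaces, and all functors are derived. We use the microsupport $SS$, its estimates under non-characteristic and proper operations \cite[\S5.4]{KS}, and simple sheaves \cite[\S7.5]{KS}. See \cite{RS} for unbounded complexes.

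For a manifold $X$, write covectors on $X\times\R$ as $(x,t;\xi,\tau)$. Convolution in $t$ is denoted by $\star$, and the exterior product followed by convolution in $t$ by $\boxtimes$. Tamarkin's category $\T(X)$ consists of the sheaves $F$ on $X\times\R$ for which $F\star\kk_{[0,\infty)}\to F$ is an isomorphism \cite{Ta,GS}. The functor $T_r$ is translation by $r$ in $t$. The map $\tau_r$ is defined for all sheaves with microsupport in $\{\tau\ge0\}$, and its fiber is $F\star\kk_{[0,r)}$. A \emph{finite barcode} is a finite sum of sheaves $\kk_{[a,b)}[j]$ on $\R$, with $a<b\le\infty$. Put
\[
\Lambda(F)=\{(x,p,t)\in T^*X\times\R \mid (x,t;-p,1)\in SS(F)\},
\]
so that $\Lambda(\kk_{\{t\geq f\}})$ is the $1$-jet of $f$. We refer to $p$ as the \emph{slope}. We call $F$ \emph{admissible} if every non-zero covector of $SS(F)$ has $\tau>0$.

We need three known results.

\medskip\noindent
\textbf{(S1)} \cite[Theorem 3.7 and Proposition 3.12]{GKS}. Let $K:T^*X\to\R$ be smooth, with support proper over $X$ and with complete Hamiltonian flow. Say that an admissible sheaf $\F$ on $\R_w\times X\times\R$ \emph{solves $K$} if, on $\Lambda(\F)$, the slope in the direction $w$ equals $K(x,p)$. Every admissible $F$ is the slice at $w=0$ of a solution, unique up to isomorphism. The slices $F_w$ are admissible, and $\Lambda(F_w)$ is the image of $\Lambda(F)$ under the time-$w$ flow of
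\begin{equation}\label{e:flow}
\dot x=-\partial_pK,\qquad \dot p=\partial_xK,\qquad \dot t=K-p\cdot\partial_pK.
\end{equation}
If $F$ is simple along a smooth Legendrian, so are $\F$ and all the $F_w$.

\medskip\noindent
\textbf{(S2)} \cite{Gu}. A closed connected exact Lagrangian $L\subset T^*N$, together with a primitive, determines a unique admissible sheaf $F_L$ that is simple along the Legendrian lift of $L$, vanishes for $t\ll0$, and equals $\kk$ for $t\gg0$. In particular, a Hamiltonian flow acts on these sheaves as in (S1).

\medskip\noindent
\textbf{(S3)} \cite[Proposition 5.2.3]{KS}, \cite{KS2}. Let $C$ be a closed convex cone in a real vector space $V$, with non-empty interior and containing no line. Write $v\le v'$ if $v'-v\in C$, and let $V_C$ be $V$ with the topology of open down-sets. Call a sheaf on $V$ \emph{monotone} if the covectors in its microsupport are non-negative on $C$. Then pull-back identifies sheaves on $V_C$ with monotone sheaves. Consequently, if $g\le g'$ are continuous maps to $V_C$ and $M$ is monotone, there is a natural morphism $g'^*M\to g^*M$, compatible with composition. For translations in $t$, this is $\tau_r$.

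\subsection{Tame objects and the upper bound}

Fix a real analytic structure on $N$. Let $\T_D\subset\T(N)$ consist of the sheaves with microsupport in $\{|\xi|\le\tau\}$. The \emph{wrapped fiber} $W_x$ is the image of $\kk_{\{x\}\times[0,\infty)}$ under the left adjoint of this inclusion.

\begin{dfn}
An object of $\T(N)$ is \emph{finite} if it has finite length over the family consisting of the $W_x$, $x\in N$, and the $\kk_{A\times[0,\infty)}$, with $A\subset N$ locally closed and subanalytic. An object is \emph{tame} if, for every $\delta>0$, it is a $\delta$-retract of a finite object.
\end{dfn}

By Lemma \ref{l:ext}, the tame objects form a TPC, denoted by $\C(N)$. It is closed under retracts and under limits for the interleaving distance. Persistence dimension will always be computed in $\C(N)$.

Let $\mathcal{B}(N)$ be the family of those $F\in\T_D$ whose restriction $F_x$ to $\{x\}\times\R$ is a finite barcode for a dense set of $x$. By Sard's theorem and (S2), it contains $F_L$ for every $L\in\Lag(D)$. The next statement therefore shows that $F_L$ is tame and proves Theorem \ref{main}\,(i). The argument is that of \cite{GVZ}, with a triangulation in place of a cover.

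\begin{prop}\label{p:upper}
We have $\mathcal{B}(N)\subset\C(N)$ and $\pdim\mathcal{B}(N)\le n$.
\end{prop}

\begin{proof}
Choose finitely many smooth Lipschitz maps $\R^n\to N$ whose restrictions to the open unit ball are charts covering $N$. There is a constant $\ell$ such that, under each of these maps, the pull-back of any $F\in\T_D$ is monotone for the cone $\{t\ge\ell|x|\}$. Given $\delta>0$, take a subanalytic triangulation in which each open simplex $\sigma$ lies in an open ball of diameter $\delta/\ell$ in one of the charts. Let $\G=\{\kk_{\sigma\times[0,\infty)}\}_\sigma$.

Let $F\in\mathcal B(N)$. In the ball assigned to $\sigma$, pick a point $x$ such that $F_x$ is a finite barcode. For $y\in\sigma$ we have
\[
(y,t-2\delta)\le(x,t-\delta)\le(y,t).
\]
By (S3), $F\otimes\kk_{\sigma\times\R}$ is a $2\delta$-retract of the layer $\kk_{\sigma\times[0,\infty)}\star T_\delta F_x$. The skeleta filter $F$ with the $n+1$ graded pieces $\bigoplus_{\dim\sigma=j}F\otimes\kk_{\sigma\times\R}$. By Lemma \ref{l:ext}, $F$ is a $c_n\delta$-retract of an object of length at most $n+1$ over $\G$, where $c_n$ depends only on $n$.
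\end{proof}

\section{Periodic sheaves and irrational slopes}\label{s:per}

This section contains the main algebraic step. It involves no symplectic geometry.

\subsection{Statement}

Let $V=\R^n\times\R$, with coordinates $(\theta,t)$, and write $|\theta|=\sum|\theta_i|$. Let $\Delta\subset\R^n$ be the simplex with vertices $e_1,\dots,e_n$ and $(-1,\dots,-1)$. We order $V$ by the cone
\[
C=\{(\theta,t)\mid t\ge\sigma\cdot\theta\ \text{ for all }\sigma\in\Delta\}.
\]
Thus the monotone sheaves are the admissible sheaves with slopes in $\Delta$. In the coordinates $y_0=t+\sum\theta_i$ and $y_i=t-\theta_i$, the order is the product order. Since $0$ is an interior point of $\Delta$, the function $t$ is proper on $C$.

Fix an integer $d$. Let $\Z^n$ act on sheaves on $V$, the $i$-th generator acting by translation by $(2e_i,0)$ followed by $[2d]$.

\begin{dfn}
A sheaf on $V$ is \emph{periodic} if it is monotone and $\R$-constructible, $t$ is bounded on its support, and it admits an equivariant structure for this action.
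\end{dfn}

Fix $\omega$ in the interior of $\Delta$ such that $1,\omega_1,\dots,\omega_n$ are linearly independent over $\Q$.

\begin{prop}\label{p:key}
Let $c>0$ and $0\le\epsilon<c/2$. Let $\M$ be a finite family of monotone sheaves, each of which is a $\delta$-retract of a periodic sheaf for every $\delta>0$. Then there are $R,\eta>0$ with the following property.

Let $X$ be a monotone sheaf whose restriction to $(-R,R)^n\times\R$ has a direct summand $\kk_{\{f\le t<f+c\}}[j]$, where $f$ is a smooth function satisfying $|f(\theta)-\omega\cdot\theta-b|\le\eta$ for some constant $b$. Then $X$ is not an $\epsilon$-retract of an object of length at most $n$ over $\M$.
\end{prop}

Some condition on $\omega$ is necessary: for $\omega=0$ and $d=0$, the sheaf $\kk_{\{0\le t<c\}}$ is itself periodic.

The proof occupies the rest of this section. Put
\[
s=t-\omega\cdot\theta .
\]
We use two properties of this function. It is injective on rational points of $V$. Also, since $\omega$ is interior to $\Delta$, there is $\kappa_0>0$ such that $s\ge\kappa_0|\theta|$ on $C$.

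\subsection{Cell complexes}

A \emph{cell complex} is a complex of sheaves
\[
\PP=\bigoplus_{e\in B}\kk_{v(e)+C}[-\deg e]
\]
with the following properties.
\begin{itemize}
\item[(i)] The group $\Z^n$ acts freely on $B$ with finitely many orbits, and each generator changes degrees by a fixed even integer.
\item[(ii)] The points $v(e)\in V$ are rational, and $v(m\cdot e)=v(e)+(2m,0)$.
\item[(iii)] The differential is given by restriction maps, with a $\Z^n$-invariant matrix of scalar coefficients $(Q_{e'e})$. Here $Q_{e'e}\ne0$ only if $v(e)\le v(e')$.
\end{itemize}
The sum is locally finite because $t$ is proper on $C$.

\begin{lem}\label{l:cell}
For every $\delta>0$, a periodic sheaf $M$ is a $\delta$-retract of a cell complex.
\end{lem}

\begin{proof}
We may assume that $1/\delta$ is an integer. Let $\Gamma\subset V$ be the lattice where all the $y_i$ lie in $\delta\Z$. It consists of rational points and contains the periods. Let $g:V\to\Gamma\subset V_C$ round each $y_i$ down. This map is continuous, and $v-(0,\delta)\le g(v)\le v$. By (S3), $M$ is a $\delta$-retract of $g^*M$.

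The duals of the stalks of $M$ at the points of $\Gamma$ form a $\Gamma$-graded dg-module over $\kk[x_0,\dots,x_n]$, where $x_i$ increases $y_i$ by $\delta$. Equivariant such modules are the same as graded dg-modules over
\[
A=A_0[x_0,\dots,x_n],\qquad A_0=\kk[u_1^{\pm1},\dots,u_n^{\pm1}],
\]
where the $u_i$ implement the action of $\Z^n$ and have even cohomological degree. The ring $A_0$ is a graded field. The cohomology of our module has finite rank over $A_0$, since $M$ is constructible and $t$ is bounded on its support.

Filtering by the value of $t$ shows that the module is a finite iterated extension of shifts of $A_0=A/(x_0,\dots,x_n)$. Each of these has a finite Koszul resolution. Hence the module is quasi-isomorphic to a semi-free $A$-module of finite rank. Regard the latter as a complex of free $\kk[x_0,\dots,x_n]$-modules and dualize at each point of $\Gamma$. A free generator at $v\in\Gamma$ becomes the constant sheaf on $\Gamma\cap(v+C)$, whose pull-back by $g$ is $\kk_{v+C}$. Thus $g^*M$ is represented by a cell complex.
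\end{proof}

\subsection{A normal form}

Fix a cell complex, and write $s(e)$ and $\theta(e)$ for the values of $s$ and $\theta$ at $v(e)$. All matrices below are indexed by $B$ and are $\Z^n$-invariant. The \emph{energy} of a non-zero entry from $e$ to $e'$ is $s(e')-s(e)$. For $\kappa>0$, a matrix is \emph{$\kappa$-increasing} if each of its non-zero entries has energy at least $\kappa|\theta(e')-\theta(e)|$.

Modulo $\Z^n$, such a matrix has only finitely many non-zero entries below any given energy. Products of $\kappa$-increasing matrices are therefore defined, and they are $\kappa$-increasing. The differential $Q$ is $\kappa_0$-increasing.

\begin{lem}\label{l:normal}
For some $\kappa>0$ there is a matrix $P$ of degree zero such that $P$ and $P^{-1}$ are $\kappa$-increasing and $P^{-1}QP$ is a direct sum of blocks of size one or two. The function $\theta$ varies by at most a constant $\rho$ on each block.
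\end{lem}

\begin{proof}
Irrationality enters through the following observation.

\smallskip
$(*)$ \emph{Suppose that the non-zero entries of a matrix have non-negative energy, and also energy at least $\kappa|\theta(e')-\theta(e)|-b$ for some $\kappa>0$ and some $b$. Then the matrix is $\kappa'$-increasing for some $\kappa'>0$.}
\smallskip

Indeed, modulo $\Z^n$, all but finitely many entries satisfy the required inequality with $\kappa/2$. Each remaining entry either has positive energy or, since $s$ is injective on rational points, joins two elements with the same $v$.

We now argue by induction on the number of orbits, for any $\kappa$-increasing differential $Q$. If $Q\ne0$, choose an entry from $e$ to $e'$ of least energy. We may rescale so that it equals $1$. The elements $e$ and $e'$ lie in different orbits, because their degrees have different parity.

First replace $e'$ by $Qe$, and do the same along the orbit. This change of basis is $1+S$, where $S$ vanishes on all orbits other than that of $e'$. By minimality and $(*)$, the matrix $S$ is increasing, for a smaller constant. Its entries of zero energy land in other orbits, so the entries of $S^2$ have energy bounded below by a positive number. The geometric series for $(1+S)^{-1}$ therefore converges and is increasing. In the new basis we have $Qe=e'$ and $Qe'=0$, and the least energy of an entry of $Q$ is unchanged.

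Next let $e''$ belong to any remaining orbit, and let $\sum_m c_m\,(m\cdot e')$ be the component of $Qe''$ along the orbit of $e'$. Replace $e''$ by $e''-\sum_m c_m\,(m\cdot e)$. This change of basis is $1-S'$ with $S'^2=0$, and $S'$ is again increasing by minimality and $(*)$. Now $Qe''$ has no component along the orbit of $e'$. Since $Q^2=0$, it has none along the orbit of $e$ either.

The two orbits thus split off, and the induction proceeds. It ends after finitely many steps, leaving finitely many blocks modulo $\Z^n$. This gives both $\kappa$ and $\rho$.
\end{proof}

The conclusion remains true, with the same $\rho$, if $\kappa$ is decreased.

\subsection{Mayer--Vietoris maps}\label{ss:mv}

Fix $a>0$ and $0<\kappa\le\kappa_0$, and put $g(\theta)=c-\kappa|\theta|$. For a $\kappa$-Lipschitz function $f$ on $\R^n$ that is bounded below, set
\[
J(f)=\{f(\theta)\le s<g(\theta)\},\qquad A(f;M)=\RHom(\kk_{J(f)},M).
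\]
The set $J(f)$ is bounded, and it is the difference of the open down-sets $\{s<g\}$ and $\{s<\min(f,g)\}$. So $A(f;M)$ is the cohomology of this pair with coefficients in $M$. If $f'\le f$, there is a natural map $A(f;M)\to A(f';M)$.

For $0\le j\le n$ let
\[
f_j=\sum_{i\le j}\bigl(\kappa|\theta_i|-a\bigr),\qquad A_j(M)=H^*A(f_j;M).
\]
For $j\geq1$, let $f_j^\pm$ be equal to $\min(f_{j-1},f_j)$ where $\pm\theta_j\ge0$, and to $f_j$ elsewhere. Both functions equal $f_j$ on the strip $|\theta_j|\le a/\kappa$, so they are $\kappa$-Lipschitz. Their maximum is $f_j$ and their minimum is $\min(f_{j-1},f_j)$. We obtain a Mayer--Vietoris triangle
\begin{equation}\label{e:mv}
A(f_j;M)\to A(f_j^+;M)\oplus A(f_j^-;M)\to A(\min(f_{j-1},f_j);M)\to A(f_j;M)[1].
\end{equation}
Let $\partial_j:A_{j-1}\to A_j$ be the map induced by $A(f_{j-1};M)\to A(\min(f_{j-1},f_j);M)$ followed by the last arrow of \eqref{e:mv}.

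\begin{lem}\label{l:vanish}
Let $\PP$ be a cell complex. If $\kappa$ is small enough, depending on $\PP$ and $a$, then every $\partial_j$ vanishes on every $\{\PP\}$-layer.
\end{lem}

\begin{proof}
Take $\kappa$ as in Lemma \ref{l:normal}, with $\kappa\rho\le a$. An open down-set meets $v+C$ in a set that is either empty or star-shaped about $v$. Hence $A(f;\kk_{v+C})$ equals $\kk$, in degree zero, if $v\in J(f)$, and it vanishes otherwise. It follows that $A(f;\PP)$ is the finite subquotient complex spanned by the $e$ with $v(e)\in J(f)$. Moreover, \eqref{e:mv} is the evident short exact sequence of such complexes.

Since $f$ and $g$ are $\kappa$-Lipschitz, all $\kappa$-increasing matrices act on these subquotients, compatibly with the inclusions. We may therefore replace $Q$ by its normal form. The short exact sequence then becomes a direct sum over the blocks.

On a given block, either $\theta_j\ge-a/\kappa$ throughout, or $\theta_j\le a/\kappa$ throughout. In the first case $f_j^+\le f_j^-$ on the block, and in the second case the opposite inequality holds. In both cases the sequence for the block has the form
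\[
0\to A'\to A'\oplus A''\to A''\to0,
\]
with the identity of $A'$ as a component of the first map. It splits as a sequence of complexes, so its connecting map is zero.

The same argument applies to $T_b\PP$ for any $b$. It also applies to the cone of $T_b\PP\to T_{b+r}\PP$, where we make the same change of basis in both terms and join the corresponding blocks. These blocks still have $\theta$-diameter at most $\rho$, whatever the value of $r$.
\end{proof}

\begin{lem}\label{l:slab}
Let $X_0=\kk_{\{0\le s<c\}}$. If $\epsilon'\geq0$ and $na<c-2\epsilon'$, then $A_n(\tau_{\epsilon'})\,\partial_n\cdots\partial_1$ is non-zero on $A_0(X_0)$.
\end{lem}

\begin{proof}
On $\{s<g\}$, the sheaf $T_{\epsilon'}X_0$ equals $\kk_{\{s\ge\epsilon'\}}$. Therefore
\[
H^*A(f;T_{\epsilon'}X_0)=H^*(O,\Omega(f)),
\]
where $O=\{\kappa|\theta|<c-\epsilon'\}$ and $\Omega(f)=O\cap\{f>\epsilon'\}$. Since $\Omega(f_0)$ is empty, $A_0(\tau_{\epsilon'})$ is an isomorphism $\kk\to\kk$. By naturality, it remains to show that each $\partial_j$ is an isomorphism on $T_{\epsilon'}X_0$.

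The functions involved in $\partial_j$ depend only on $\theta_1,\dots,\theta_j$, so we may retract onto $\R^j$. There they are non-decreasing along rays and at most $\epsilon'$ at the origin. Hence each $\Omega(f)$ has the cohomology of its radial projection to the sphere $\{|\theta|=1\}\subset\R^j$. In this sphere consider the two disjoint closed caps
\[
S_\pm=\Bigl\{\pm\theta_j\ge1-\frac{\epsilon'+(j-1)a}{c-\epsilon'}\Bigr\}.
\]
Since $\epsilon'+ja<c-\epsilon'$, the set $\Omega(f_j^\pm)$ projects onto the complement of $S_\pm$, which is contractible. So the middle term of \eqref{e:mv} vanishes. Both $\Omega(f_{j-1})$ and $\Omega(\min(f_{j-1},f_j))$ project onto the complement of $S_+\cup S_-$. Thus both maps defining $\partial_j$ are isomorphisms.
\end{proof}

\subsection{Proof of Proposition \ref{p:key}}

Choose $\delta,\eta,a>0$ such that $\epsilon'=\epsilon+n\delta+2\eta$ satisfies $na<c-2\epsilon'$. By Lemma \ref{l:cell}, each $M\in\M$ is a $\delta$-retract of a cell complex. Convolving with barcodes, we see that every $\M$-layer is a $\delta$-retract of a layer over these finitely many cell complexes. Choose $\kappa$ so that Lemma \ref{l:vanish} applies to all of them. Then $A_j(\tau_\delta)\partial_j$ vanishes on all $\M$-layers.

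Choose $R$ so that $(-R,R)^n\times\R$ contains the closures of all the sets $J(\cdot)$ used in \S\ref{ss:mv}. The functors $A_j$ and the maps $\partial_j$ then depend only on the restriction of a sheaf to this region.

Let $X$ be as in the statement. After a shift we may assume $0\le f-\omega\cdot\theta\le2\eta$. Over $(-R,R)^n$, the sheaf $X_0$ is then a $2\eta$-retract of $\kk_{\{f\le t<f+c\}}$, and hence of $X[-j]$. If $X$ were an $\epsilon$-retract of an object of length at most $n$, Lemma \ref{l:ghost} would show that $A_n(\tau_{\epsilon'})\,\partial_n\cdots\partial_1$ vanishes on $A_0(X_0)$. This contradicts Lemma \ref{l:slab}. \qed

\section{Twisting around an irrational torus}\label{s:twist}

We now prove Theorem \ref{main}\,(ii). Take analytic coordinates $x_1,\dots,x_n$ centered at a point of $U\cap0_N$. Fix $\lambda>0$ so small that $441\pi n\lambda^2<1$ and that the polydisk
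\[
\Pi=\{x_i^2+p_i^2\le(22\lambda)^2,\ 1\le i\le n\}
\]
lies in the interior of $U$. Put $c=\lambda^2$.

\subsection{A rotating test object}

On $T^*\R\times\R$ introduce the coordinates
\[
I=\pi(x^2+p^2),\qquad\alpha=\tfrac1{2\pi}\arg(x+ip),\qquad z=t-\tfrac12xp.
\]
For $K=I$, the time-$\theta$ flow of \eqref{e:flow} is $(I,\alpha,z)\mapsto(I,\alpha+\theta,z)$.

Consider the Legendrian unknot
\[
x=20\lambda+\lambda\cos u,\qquad p=-3\lambda\sin u\cos u,\qquad t=\lambda^2\sin^3u,\qquad u\in\R/2\pi\Z.
\]
Its front is an eye with two cusps. Let $E$ be the constant sheaf on the region it bounds, with the lower arc included, and the upper arc and the cusps excluded. This sheaf is simple along the unknot. Up to a translation in degree, it is the only compactly supported admissible sheaf with this property. Indeed, any such sheaf vanishes outside the eye, has rank one inside, and its stalk at a point of the front is the limit of the stalks above that point.

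Write $I(u),\alpha(u),z(u)$ for the coordinates along the unknot, with $|\alpha(u)|<1/8$. The functions $\alpha$ and $z$ are odd. With $v=\cos u$ we have
\[
I=\pi\lambda^2\bigl((20+v)^2+9v^2(1-v^2)\bigr),\qquad \frac{dI}{dv}=\pi\lambda^2(40+20v-36v^3)>0.
\]
So $0<I\le441\pi\lambda^2$, and $I'(u)\ne0$ for $u\notin\pi\Z$. At $u=\pi/2$ we have $(I,\alpha,z)=(400\pi\lambda^2,0,\lambda^2)$. We can therefore choose $u_1,\dots,u_n$ close to $\pi/2$ such that the numbers
\[
\omega_i=I(u_i),\qquad a_i=z(u_i)+\omega_i\alpha(u_i)
\]
have the following properties: $1,\omega_1,\dots,\omega_n$ are linearly independent over $\Q$, and $|a_i-\lambda^2|<\lambda^2/4$. The cube $[0,441\pi\lambda^2]^n$, and hence $\omega$, lies in the interior of $\Delta$.

Let $\E_1$ be the sheaf on $\R_\theta\times\R\times\R$ obtained from $E$ by (S1), for a compactly supported Hamiltonian that equals $I$ on the disk of radius $22\lambda$. Its Legendrian consists of the rotated unknots. Along it, the slope $\sigma$ in the direction $\theta$ equals $I$.

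The sheaf $\E_1$ is simple along an analytic Legendrian and vanishes for large $|x|+|t|$, so it is $\R$-constructible. Its slice at $\theta=1$ is $E[d]$ for some $d$, by the uniqueness of $E$. By the uniqueness in (S1), translation by $1$ in $\theta$ changes $\E_1$ only by a translation in degree. Set
\[
\E=(\E_1\star\kk_{[0,c)})\boxtimes\dots\boxtimes(\E_1\star\kk_{[0,c)})\qquad(n\text{ factors}),
\]
and view it as a sheaf on $\R^n_\theta\times N\times\R$ by means of the chart. It is admissible and $\R$-constructible, and $t$ is bounded on its support. On $\Lambda(\E)$ we have
\begin{equation}\label{e:moment}
(x,p)\in\Pi,\qquad\sigma_i=I_i:=\pi(x_i^2+p_i^2)\le441\pi\lambda^2.
\end{equation}
Each factor is $\Z$-equivariant, so $\E$ is equivariant for an action of $\Z^n$ of the kind considered in \S\ref{s:per}.

\subsection{The associated functor}

Consider the maps out of $V\times N\times\R$ given by
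\[
q(\theta,t,x,t')=(x,t'),\qquad\mu(\theta,t,x,t')=(\theta,x,t+t'),\qquad\varpi(\theta,t,x,t')=(\theta,t).
\]
For $F\in\T(N)$ put
\[
\Sc(F)=\varpi_*\mathcal{H}om(q^*F,\mu^*\E)[1].
\]
This is Tamarkin's internal Hom from $F$ to $\E$ \cite{Ta,GS}, pushed forward along $N$. It is a contravariant exact functor, it satisfies $\Sc(T_rF)=T_{-r}\Sc(F)$, and it takes $\tau_r$ to $\tau_r$.

The non-zero covectors of $SS(\mu^*\E)$ have a non-zero $dt$-component, whereas those of $SS(q^*F)$ have none. The Hom is therefore non-characteristic, and its microsupport lies in $SS(\mu^*\E)-SS(q^*F)$ by \cite[Proposition 5.4.14]{KS}. The map $\varpi$ is proper on its support. By \eqref{e:moment}, it follows that $\Sc(F)$ is monotone.

Let $\mathrm{pr}$ denote the projection along $N$. For $A\subset N$ locally closed, we have
\begin{equation}\label{e:cells}
\Sc(\kk_{A\times[0,\infty)})=\mathrm{pr}_*\Gamma_A\E.
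\end{equation}
Indeed, $\E$ has microsupport in $\{\tau\geq0\}$ and bounded support in $t$. So the sections of $\mu^*\E$ over the whole $t'$-line vanish, and its sections over $\{t'<0\}$ give back $\E$.

\begin{lem}\label{l:periodic}
If $G$ is finite, then $\Sc(G)$ is periodic. If $G$ is tame, then $\Sc(G)$ is a $\delta$-retract of a periodic sheaf for every $\delta>0$.
\end{lem}

\begin{proof}
The equivariant structure of $\E$ induces one on every $\Sc(G)$. Constructibility and boundedness of the support in $t$ are preserved by cones, so we only need to check them on generators. For $\kk_{A\times[0,\infty)}$ they follow from \eqref{e:cells}.

Let $O\subset V$ be open and relatively compact. The sections of $\mu^*\E$ over $O$ form a compactly supported sheaf $\E_O$ on $N\times\R$, which belongs to $\T_D$ by \eqref{e:moment}. Since $\Gamma(O;\Sc(G))=\RHom(G,\E_O)[1]$, the definition of $W_x$ gives $\Sc(W_x)=\Sc(\kk_{\{x\}\times[0,\infty)})$. This proves the first assertion, and the second follows from it.
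\end{proof}

\subsection{The twisted zero section}

Let $K$ be any smooth function with compact support in the interior of $U$ such that
\[
K=\tfrac12\sum_i(I_i-\omega_i)^2\quad\text{on }\Pi.
\]
Let $\phi^w$ be its flow. Let $\F$ be the solution of $K$ that starts from $F_0=\kk_{N\times[0,\infty)}$. By (S2), its slices are $F_w=F_{\phi^w(0_N)}$.

Let $M^0$ be the push-forward of $\E_1$ along $x$. This is a sheaf on $\R_\theta\times\R$. Let $M_i^w$ be its time-$w$ image under (S1), for a compactly supported function of $\sigma$ that equals $-\frac12(\sigma-\omega_i)^2$ on $[0,1]$.

\begin{lem}\label{l:product}
We have $\Sc(F_w)\cong(M_1^w\star\kk_{[0,c)})\boxtimes\dots\boxtimes(M_n^w\star\kk_{[0,c)})$.
\end{lem}

\begin{proof}
Apply the formula defining $\Sc$ to $\F$, with $w$ as a parameter. By the estimate above, $\Sc(\F)$ is admissible. Moreover, each point of $\Lambda(\Sc(\F))$ comes from a point of $\Lambda(\E)$ and a point of $\Lambda(\F)$ with the same $(x,p)$. By \eqref{e:moment}, its slope in the direction $w$ is
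\[
-K(x,p)=-\tfrac12\sum_i(\sigma_i-\omega_i)^2.
\]
Thus $\Sc(\F)$ solves this function of $\sigma$, cut off outside $[0,1]^n$. Restriction to a slice is non-characteristic, so the slices of $\Sc(\F)$ are the $\Sc(F_w)$.

Now take the product of the $n$ solutions that define the right-hand side, and restrict it to equal times. The result solves the same Hamiltonian. At $w=0$ the two solutions agree, by \eqref{e:cells} and the K\"unneth formula. The claim follows from the uniqueness in (S1).
\end{proof}

\begin{lem}\label{l:sheet}
Let $R,\eta>0$. For all large $w$, the restriction of $\Sc(F_w)$ to $(-R,R)^n\times\R$ has a direct summand $\kk_{\{f\le t<f+c\}}[j]$, where $f$ is smooth and $|f(\theta)-\omega\cdot\theta-\sum a_i|\le\eta$.
\end{lem}

\begin{proof}
On $\Lambda(\E_1)$, the function $p$ vanishes exactly where $\alpha(u)+\theta\in\frac12\Z$. It vanishes transversally, and $t=z(u)$ at these points. By \cite[Corollary 7.5.12]{KS}, the sheaf $M^0$ is simple along the disjoint embedded curves
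\[
(\theta,\sigma,t)=\bigl(\tfrac m2-\alpha(u),\,I(u),\,z(u)\bigr),\qquad m\in\Z.
\]
By \eqref{e:flow}, the sheaf $M_i^w$ is simple along the curves whose fronts are
\[
\theta=\tfrac m2-\alpha(u)+w\bigl(I(u)-\omega_i\bigr),\qquad t=z(u)+\tfrac w2\bigl(I(u)^2-\omega_i^2\bigr).
\]

Consider the part of these fronts in a fixed bounded region of the $(\theta,t)$-plane. There the formula for $t$ gives $I(u)-\omega_i=O(1/w)$, and so $u=\pm u_i+O(1/w)$. It follows that
\begin{align*}
t-\omega_i\theta&=z(u)+\omega_i\alpha(u)-\tfrac m2\omega_i+\tfrac w2\bigl(I(u)-\omega_i\bigr)^2\\
&=\pm a_i-\tfrac m2\omega_i+O(1/w).
\end{align*}
We have $I'(u_i)\ne0$. Hence, for large $w$, the branch with $m=0$ and $u$ near $u_i$ is the graph over $[-R,R]$ of a smooth function $h_i(\theta)=\omega_i\theta+a_i+O(1/w)$. All the other numbers $\pm a_i-\frac m2\omega_i$ differ from $a_i$ by more than $\frac32c$. So no other branch meets the strip $|t-h_i(\theta)|<\frac54c$ over $(-R,R)$.

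On this strip, $M_i^w$ is an extension of $\kk_{\{t\ge h_i\}}[j_i]$ by a constant sheaf, for some $j_i$. The fiber of $\tau_c$, which is $M_i^w\star\kk_{[0,c)}$, therefore equals $\kk_{\{h_i\le t<h_i+c\}}[j_i]$ in a neighborhood of the closed band $\{h_i\le t\le h_i+c\}$. This band is open and closed in the support, so it gives a direct summand.

By Lemma \ref{l:product}, the product of these $n$ summands is a summand of $\Sc(F_w)$ over $(-R,R)^n$. Up to degree, this product is $\kk_{\{t\ge f\}}\star\kk_{[0,c)}^{\star n}$, where $f=\sum h_i(\theta_i)$. Finally,
\[
\kk_{[0,c)}\star\kk_{[0,c)}\cong\kk_{[0,c)}\oplus\kk_{[c,2c)}[-1],
\]
so $\kk_{\{f\le t<f+c\}}$ is a summand of it.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Point (i) follows from Proposition \ref{p:upper}. For (ii), take the flow $\phi^w$ above and any $0<\epsilon_0<\lambda^2/2$. Neither depends on $\G$.

Let $\G$ be a finite family of tame objects. By Lemma \ref{l:periodic}, Proposition \ref{p:key} applies to $\M=\Sc(\G)$, with $c=\lambda^2$ and $\epsilon=\epsilon_0$. It provides constants $R$ and $\eta$. By Lemma \ref{l:sheet}, for all large $w$, the sheaf $\Sc(F_w)$ is not an $\epsilon_0$-retract of an object of length at most $n$ over $\M$. By Remark \ref{r:def}\,(b), $F_w$ is not an $\epsilon_0$-retract of an object of length at most $n$ over $\G$. \qed

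\subsection{Consequences}

\begin{cor}
Every family $\X\subset\mathcal B(N)$ that contains $F_{\phi^w(0_N)}$ for a sequence $w\to\infty$ has persistence dimension $n$. This applies to $\mathcal{B}(N)$, to $\Lag(D)$, and to the orbit of the zero section under the iterates of the single Hamiltonian diffeomorphism $\phi^1$.
\end{cor}

\begin{cor}
Let $N$ and $N'$ be closed connected Riemannian manifolds. Let $\Phi:\C(N)\to\C(N')$ and $\Phi':\C(N')\to\C(N)$ be exact functors compatible with $T$ and $\tau$. Assume that, for every $L\in\Lag(D)$, the object $\Phi(F_L)$ lies in $\mathcal B(N')$ and $F_L$ is a direct summand of $\Phi'\Phi(F_L)$. Then $\dim N\le\dim N'$.
\end{cor}

\begin{proof}
Approximate the objects $\Phi(F_L)$ by Proposition \ref{p:upper} and apply $\Phi'$. This gives $\pdim\Lag(D)\le\dim N'$, and Theorem \ref{main} concludes the proof.
\end{proof}

\end{document}
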